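\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\ep}{\varepsilon}

\title{A short proof of strong existence and uniqueness for the\\
distribution function SPDE of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xiong's existence and uniqueness theorem for a class
of stochastic heat equations with $\frac12$-H\"older coefficient, which
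contains the equations for the distribution functions of super-Brownian motion
and of the Fleming--Viot process. Both halves of the theorem follow from one
estimate for stochastic convolutions, obtained from Jensen's inequality and
the one-dimensional It\^o formula.
\end{abstract}

\section{Introduction}

Fix a filtered probability space $(\Omega,\cF,P,\cF_t)$ with the usual
conditions, a measure space $(U,\cU,\lambda)$, and an $\cF_t$-white noise $W$
on $\RR_+\times U$ of intensity $ds\,\lambda(da)$. This article concerns the
stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
u_t(y)=F(y)+\int_0^t\!\!\int_U G(a,y,u_s(y))\,W(ds\,da)
+\int_0^t\frac12\Delta u_s(y)\,ds,\qquad t\ge0,\ y\in\RR.
\end{equation}
The measurable function $G:U\times\RR^2\to\RR$ is assumed to obey, for some
constant $K$ and all real $y,p,q$,
\begin{align}
\int_U|G(a,y,p)-G(a,y,q)|^2\lambda(da)&\le K|p-q|,\label{holder}\\
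\int_U|G(a,y,p)|^2\lambda(da)&\le K(1+p^2).\label{growth}
\end{align}
As in Xiong \cite{X}, the Hilbert space $V=L^2(U,\lambda)$ is understood to
have a countable orthonormal basis.

Put $m(dx)=e^{-|x|}dx$, and let $\cX_0=L^2(\RR,m)$, with norm $\|\cdot\|_0$.
We write $m(f)=\int f\,dm$ and $\langle v,f\rangle=\int v(x)f(x)\,dx$.

\begin{definition}
A strong solution to SPDE \eqref{spde} is a continuous $\cF_t$-adapted
$\cX_0$-valued process $(u_t)$ on the given space such that, for each $t\ge0$
and each $f\in C_0^\infty(\RR)$ (smooth with compact support), almost surely
\[
\langle u_t,f\rangle=\langle F,f\rangle
+\int_0^t\Big\langle u_s,\frac12f''\Big\rangle ds
+\int_0^t\!\!\int_U\big\langle G(a,\cdot,u_s(\cdot)),f\big\rangle W(ds\,da).
\]
\end{definition}

We shall prove the main result of \cite{X}, which is Theorem 1.2 there.

\begin{thm}[Xiong]\label{main}
Assume \eqref{holder} and \eqref{growth}, and let $F\in\cX_0$. There is a
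strong solution to SPDE \eqref{spde} with
\begin{equation}\label{moment}
\EE\sup_{t\le T}\|u_t\|_0^2<\infty\qquad\forall\,T>0,
\end{equation}
and any two such solutions are indistinguishable.
\end{thm}

Here is the idea. Interpolating $G$ linearly on a grid of mesh at most $\ep$
gives a Lipschitz equation. The difference of two solutions, whether of such
equations or of \eqref{spde} itself, is a stochastic convolution
$w_t=\int_0^tT_{t-s}h_s\,dW_s$ with the heat semigroup, whose integrand
satisfies $|h|^2\le5K(|w|+\ep)$. We show that this inequality alone forces
\[
\EE\sup_{t\le T}\|w_t\|_0^2\le\frac{\mathrm{const}}{\log(1/\ep)}.
\]
For the proof, we cut time into short intervals. On the interval ending at
$b$, we apply It\^o's formula to the real martingale $s\mapsto T_{b-s}w_s(x)$
and a function with second derivative $1/(|z|+\ep)$. Jensen's inequality joins
each interval to the next. The estimate says at once that two solutions agree
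and that the approximations form a Cauchy family.

The interest of \eqref{spde} comes from super-Brownian motion (SBM). Konno and
Shiga \cite{KS} and Reimers \cite{R} showed that the density of SBM on $\RR$
solves $\partial_tv=\frac12\Delta v+\sqrt v\,\dot B$, with $\dot B$ a
space--time white noise. According to a recent preprint of Li and Sun
\cite{LS}, pathwise uniqueness fails for that equation even among nonnegative
solutions. Building on Dawson and Li \cite{DL}, Xiong \cite{X} passed from the
density to the distribution function, which solves an equation of the form
\eqref{spde}.

In \cite{X}, uniqueness is proved with the calculus of backward doubly
stochastic equations. That paper also reports the observation of Mytnik and of
its referees that the argument of Yamada and Watanabe \cite{YW} can be applied
to the SPDE directly. The simplest version of this that we know is in Wang,
Yang and Zhou \cite[Proposition 2.1]{WYZ}, who build on Mytnik and Xiong
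\cite{MX}. There one smooths both the solutions and the weight, integrates the
Laplacian by parts, passes to the limit twice and applies Gronwall's lemma.
This yields uniqueness only, and existence is quoted from \cite{X}. The
existence proof in \cite{X} needs moment bounds of all orders, estimates for
space and time increments, tightness, identification of the limit, a
martingale representation, and Kurtz's abstract Yamada--Watanabe theorem
\cite{Ku}. None of these steps occurs below. The estimate that replaces them
also replaces the uniqueness proof, and it involves no spatial derivative.

Several ingredients are borrowed. Test functions whose second derivative
behaves like $1/|z|$ are due to Yamada and Watanabe \cite{YW}. Gy\"ongy and
R\'asonyi \cite{GR} used them to obtain a logarithmic rate for the Euler
scheme of one-dimensional equations. Dareiotis, Gerencs\'er and Gess
\cite{DGG} constructed entropy solutions of stochastic porous media equations
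from an $L^1$ stability estimate. Applying It\^o's formula to $T_{b-s}w_s$ is
the idea behind the mild It\^o formula of Da Prato, Jentzen and R\"ockner
\cite{DJR}. Our contribution is Theorem~\ref{key}, which combines this idea
with Jensen's inequality, and the reduction of all of Theorem~\ref{main} to
it.

Section~\ref{sec2} collects standard facts on the linear equation and
constructs the approximations. Section~\ref{sec3} proves the estimate, and
Section~\ref{sec4} deduces Theorem~\ref{main}. Section~\ref{sec5} lists the
coefficients that arise from measure-valued processes.

Besides basic stochastic calculus and the contraction principle, we use two
textbook results. The first is the stochastic Fubini theorem
\cite[Theorem 4.33]{DZ}: an It\^o integral commutes with integration over a
parameter against a finite measure, provided the predictable integrand is
jointly measurable and its $L^2(P\otimes ds)$ norm is integrable in the
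parameter. The second is Tychonoff's theorem
\cite[Section 2.3, Theorem 7]{E}: a classical solution of the heat equation
that is continuous on $[0,T]\times\RR$, vanishes at $t=0$ and is bounded in
absolute value by $Ce^{Cx^2}$ is identically zero.

\section{Approximate solutions to SPDE}\label{sec2}

Fix $T>0$, and let $T_t$ be the semigroup of standard Brownian motion. Since
$e^{-|x|}=e^x\wedge e^{-x}$ and $T_te^{\pm x}=e^{t/2}e^{\pm x}$, the symmetry
of the heat kernel gives
\begin{equation}\label{weight}
m(T_tf)\le e^{t/2}m(f)\qquad\forall f\ge0.
\end{equation}
By Jensen's inequality, $\|T_tf\|_0^2\le e^{t/2}\|f\|_0^2$. As $t\to0$, we have
$T_tf\to f$ in $\cX_0$ for bounded continuous $f$, and hence for all
$f\in\cX_0$. So $(T_t)$ is strongly continuous on $\cX_0$.

Let $\cS$ be the Banach space of continuous adapted $\cX_0$-valued processes
on $[0,T]$ with
\[
\|u\|_{\cS}^2=\EE\sup_{t\le T}\|u_t\|_0^2<\infty.
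\]
We denote the norm of $V$ by $|\cdot|$. Let $\cH$ be the space of predictable
$V$-valued random fields $h_s(x)$ with $\EE\int_0^T\|h_s\|_0^2ds<\infty$,
where $\|h_s\|_0^2=m(|h_s|^2)$. For $h\in\cH$ we abbreviate
\[
\int_0^th_s(x)\,dW_s=\int_0^t\!\!\int_Uh_s(x)(a)\,W(ds\,da).
\]
For a.e.\ $x$ this is a real continuous square-integrable martingale with
quadratic variation $\int_0^t|h_s(x)|^2ds$. As a function of $x$, it is the
usual $\cX_0$-valued It\^o integral, $\|h_s\|_0$ being the Hilbert--Schmidt
norm of the integrand. (The two readings agree for elementary integrands, and
so in general by the isometry.) We always take jointly measurable versions of
random fields. Define
\[
I_t(h)=\int_0^tT_{t-s}h_s\,dW_s,\qquad t\le T.
\]

The next two lemmas are standard, and we prove them only for completeness. The
first is a special case of Kotelenez's inequality \cite{Ko}. Its proof below
is a variant of the dilation argument of Hausenblas and Seidler \cite{HS},
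using Brownian translations as in Krylov \cite{Kr}.

\begin{lemma}\label{max}
There is a constant $K_1=K_1(T)$ such that, for every $h\in\cH$, the process
$I(h)$ has a version in $\cS$ and
\[
\|I(h)\|_{\cS}^2\le K_1\,\EE\int_0^T\|h_s\|_0^2\,ds.
\]
\end{lemma}

\begin{proof}
The translations $\tau_zf=f(\cdot+z)$ form a strongly continuous group on
$\cX_0$, with $\|\tau_zf\|_0^2\le e^{|z|}\|f\|_0^2$. Take a Brownian motion
$B$ on a second probability space, with expectation $\EE'$, and put
$B^*=\max_{t\le T}|B_t|$. With the path of $B$ held fixed, the process
$Z_t=\tau_{B_t}\int_0^t\tau_{-B_s}h_s\,dW_s$ is continuous, and Doob's
inequality gives
\[
\EE\sup_{t\le T}\|Z_t\|_0^2\le4e^{2B^*}\,\EE\int_0^T\|h_s\|_0^2\,ds.
\]
Hence $\EE'Z_t$ is continuous by dominated convergence, and it satisfies the
stated bound with $K_1=4\EE'e^{2B^*}<\infty$. Since
$\EE'\tau_{B_t-B_s}=T_{t-s}$, the stochastic Fubini theorem gives
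$\EE'Z_t=I_t(h)$ a.s.
\end{proof}

\begin{lemma}\label{mild}
Let $F\in\cX_0$ and $h\in\cH$. Then $u_t=T_tF+I_t(h)$ is the only continuous
$\cX_0$-valued process such that, for each $t\le T$ and
$f\in C_0^\infty(\RR)$,
\begin{equation}\label{linear}
\langle u_t,f\rangle=\langle F,f\rangle
+\int_0^t\Big\langle u_s,\frac12f''\Big\rangle ds
+\int_0^t\langle h_s,f\rangle\,dW_s\qquad\text{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
Apply the identity
$\langle T_{t-s}v,f\rangle=\langle v,f\rangle
+\int_s^t\langle T_{r-s}v,\frac12f''\rangle dr$
to $v=F$ (with $s=0$) and to $v=h_s$. Exchanging the $dr$ and $dW_s$ integrals
shows that $T_tF+I_t(h)$ satisfies \eqref{linear}.

Let $z$ be the difference of two solutions. Fix $f\in C_0^\infty(\RR)$ and set
$\zeta(t,x)=\langle z_t,f(\cdot-x)\rangle=\langle\tau_xz_t,f\rangle$. This
function and its $x$-derivatives are jointly continuous, and
$|\zeta(t,x)|\le C(\omega)e^{|x|/2}$. By \eqref{linear}, almost surely
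$\zeta(t,x)=\frac12\int_0^t\partial_x^2\zeta(s,x)\,ds$ for all rational
$(t,x)$, and so for all $(t,x)$. Tychonoff's theorem gives $\zeta=0$. Taking
$x=0$ and letting $f$ run through a countable set that separates the points of
$\cX_0$, we get $z=0$.
\end{proof}

We now approximate the coefficient. Let $g_0(y,p)=G(\cdot,y,p)\in V$. For
$\ep>0$, let $g_\ep(y,\cdot)$ agree with $g_0(y,\cdot)$ on $\ep\mathbb Z$ and
be affine between neighboring points of this grid. By \eqref{holder},
\begin{equation}\label{interp}
|g_\ep(y,p)-g_0(y,p)|\le\sqrt{K\ep},\qquad
|g_\ep(y,p)-g_\ep(y,q)|\le\sqrt{K/\ep}\;|p-q|.
\end{equation}
Indeed, $g_\ep(y,p)$ is a convex combination of values of $g_0(y,\cdot)$ at
points within $\ep$ of $p$, and each slope has norm at most $\sqrt{K\ep}/\ep$.

For $u\in\cS$ and $\ep\ge0$, write $g_\ep(u)$ for the field
$g_\ep(x,u_s(x))$. It belongs to $\cH$ by \eqref{growth} and \eqref{interp}.
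By Lemma~\ref{max},
\[
\Phi_\ep(u)_t=T_tF+I_t(g_\ep(u))
\]
defines a map $\Phi_\ep:\cS\to\cS$. By Lemma~\ref{mild}, \emph{the solutions
to \eqref{spde} in $\cS$ are exactly the fixed points of $\Phi_0$.}

\begin{lemma}\label{lip}
For each $\ep>0$, the map $\Phi_\ep$ has a fixed point $u^\ep\in\cS$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{max} to $1_{[0,t]}(g_\ep(u)-g_\ep(v))$. With \eqref{interp},
this gives
\[
\EE\sup_{s\le t}\|\Phi_\ep(u)_s-\Phi_\ep(v)_s\|_0^2
\le\frac{K_1K}{\ep}\int_0^t\EE\|u_s-v_s\|_0^2\,ds,\qquad t\le T.
\]
By iteration,
$\|\Phi_\ep^n(u)-\Phi_\ep^n(v)\|_{\cS}^2
\le\frac{(K_1KT/\ep)^n}{n!}\|u-v\|_{\cS}^2$,
so some power of $\Phi_\ep$ is a contraction.
\end{proof}

\section{An estimate for stochastic convolutions}\label{sec3}

The following result is the heart of the proof. It does not refer to SPDE
\eqref{spde}.

\begin{thm}\label{key}
Let $h\in\cH$, $w=I(h)$, $L>0$ and $0<\ep<1$. Suppose that
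\begin{equation}\label{hyp}
|h_s(x)|^2\le L\big(|w_s(x)|+\ep\big)\qquad\text{for a.e. }(\omega,s,x).
\end{equation}
Then $\|w\|_{\cS}^2\le K_2/\log(1/\ep)$, where $K_2$ depends only on $L$ and
$T$.
\end{thm}

\begin{proof}
Let
\[
\phi(z)=(|z|+\ep)\log\Big(1+\frac{|z|}{\ep}\Big)-|z|.
\]
This is the convex $C^2$ function with $\phi(0)=\phi'(0)=0$ and
$\phi''(z)=1/(|z|+\ep)$. In particular, $0\le\phi(z)\le z^2/(2\ep)$. The
inequality $r\log r-r\ge-1$, taken at $r=|z|+\ep$, gives
\begin{equation}\label{lower}
(|z|+\ep)\log(1/\ep)\le1+\phi(z).
\end{equation}
We shall bound $\EE\,m(\phi(w_t))$ independently of $\ep$.

Fix $t\in(0,T]$ and $n\ge1$. Put $t_i=it/n$, and let
$\delta=\delta(s)=t_i-s$ for $s\in(t_{i-1},t_i]$. For a fixed $i$, consider
\[
M_s=\int_0^sT_{t_i-r}h_r\,dW_r=T_{t_i-s}w_s,\qquad t_{i-1}\le s\le t_i.
\]
For a.e.\ $x$, the process $M_s(x)$ is a real continuous square-integrable
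martingale, running from $T_{t/n}w_{t_{i-1}}(x)$ to $w_{t_i}(x)$. Apply
It\^o's formula to $\phi(M_s(x))$. The local martingale term has mean zero,
because it is dominated by the integrable variable
$\ep^{-1}(\sup_sM_s(x)^2+\langle M(x)\rangle_{t_i})$. Taking expectations and
integrating against $m$, we obtain
\begin{equation}\label{ito}
\EE\,m(\phi(w_{t_i}))=\EE\,m\big(\phi(T_{t/n}w_{t_{i-1}})\big)
+\frac12\,\EE\int_{t_{i-1}}^{t_i}
m\bigg(\frac{|T_\delta h_s|^2}{|T_\delta w_s|+\ep}\bigg)ds.
\end{equation}

We use Jensen's inequality in both terms on the right. In the first, together
with \eqref{weight}, it gives
\[
m\big(\phi(T_{t/n}w_{t_{i-1}})\big)\le m\big(T_{t/n}\phi(w_{t_{i-1}})\big)
\le e^{t/(2n)}\,m(\phi(w_{t_{i-1}})).
\]
In the second, together with \eqref{hyp}, it gives
$|T_\delta h_s|^2\le T_\delta(|h_s|^2)\le L(T_\delta|w_s|+\ep)$. Since
$T_\delta|w_s|\ge|T_\delta w_s|$, it follows that
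\[
\frac{|T_\delta h_s|^2}{|T_\delta w_s|+\ep}
\le L+\frac L\ep\big(T_\delta|w_s|-|T_\delta w_s|\big).
\]
Insert these bounds in \eqref{ito} and iterate over $i=1,\dots,n$. As $w_0=0$
and $m(\RR)=2$,
\[
\EE\,m(\phi(w_t))\le e^{t/2}\bigg(Lt+\frac L{2\ep}\,
\EE\int_0^tm\big(T_{\delta(s)}|w_s|-|T_{\delta(s)}w_s|\big)\,ds\bigg).
\]

Let $n\to\infty$ with $\ep$ fixed. Since $\delta(s)\le t/n$, both
$T_{\delta(s)}|w_s|$ and $|T_{\delta(s)}w_s|$ tend to $|w_s|$ in $\cX_0$, and
so in $L^1(m)$. Thus the last integrand tends to zero. By \eqref{weight}, it
lies between $0$ and $e^{T/2}m(|w_s|)$, which is integrable because $w\in\cS$.
By dominated convergence,
\[
\EE\,m(\phi(w_t))\le LTe^{T/2}\qquad\forall\,t\le T.
\]
Now \eqref{hyp} and \eqref{lower} yield
\[
\EE\int_0^T\|h_t\|_0^2\,dt
\le\frac L{\log(1/\ep)}\int_0^T\EE\,m\big(1+\phi(w_t)\big)\,dt
\le\frac{LT(2+LTe^{T/2})}{\log(1/\ep)},
\]
and Lemma~\ref{max} completes the proof.
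\end{proof}

\section{Existence and uniqueness for SPDE}\label{sec4}

Let $0<\ep<1$ and $\alpha,\beta\in[0,\ep]$. By \eqref{holder} and
\eqref{interp},
\begin{equation}\label{coef}
|g_\alpha(y,p)-g_\beta(y,q)|^2
\le\big(\sqrt{K|p-q|}+2\sqrt{K\ep}\big)^2\le5K\big(|p-q|+\ep\big).
\end{equation}
If $u,v\in\cS$ are fixed points of $\Phi_\alpha$ and $\Phi_\beta$,
respectively, then $u-v=I(h)$ with $h=g_\alpha(u)-g_\beta(v)$. By
\eqref{coef}, Theorem~\ref{key} applies with $L=5K$, and so
\begin{equation}\label{stab}
\|u-v\|_{\cS}^2\le\frac{K_2}{\log(1/\ep)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Existence.} By \eqref{stab}, the fixed points $u^\ep$ of
Lemma~\ref{lip} form a Cauchy family in $\cS$ as $\ep\to0$. Let $u\in\cS$ be
the limit. Since $u^\ep-\Phi_0(u)=I(g_\ep(u^\ep)-g_0(u))$, Lemma~\ref{max} and
\eqref{coef} give
\[
\|u^\ep-\Phi_0(u)\|_{\cS}^2
\le5KK_1\,\EE\int_0^Tm\big(|u^\ep_s-u_s|+\ep\big)ds
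\le5KK_1T\big(\sqrt2\,\|u^\ep-u\|_{\cS}+2\ep\big)\to0.
\]
Hence $u=\Phi_0(u)$, so $u$ solves \eqref{spde} on $[0,T]$.

\emph{Uniqueness.} Two solutions in $\cS$ are fixed points of $\Phi_0$. Take
$\alpha=\beta=0$ in \eqref{stab} and let $\ep\to0$ to see that they agree.

In particular, the solutions built for $T=1,2,\dots$ are consistent. They
define a solution on $\RR_+$ satisfying \eqref{moment}, and it is the only
one.
\end{proof}

The proof is now complete. We add some by-products.

\begin{remark}
Taking $\alpha=\ep$ and $\beta=0$ in \eqref{stab} gives the rate
$\|u^\ep-u\|_{\cS}^2\le K_2/\log(1/\ep)$.

Also, uniqueness holds without \eqref{moment}. Given any two solutions $u$ and
$v$, let $\sigma=T\wedge\inf\{t:\|u_t-v_t\|_0\ge1\}$ and
$h=1_{[0,\sigma]}(g_0(u)-g_0(v))$, which lies in $\cH$ by \eqref{holder}. The
second half of the proof of Lemma~\ref{mild} works path by path, and shows
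that $u-v=I(h)$ on $[0,\sigma]$. So \eqref{hyp} holds with $L=K$ for every
$\ep$, and $I(h)=0$. Therefore $\sigma=T$ and $u=v$ on $[0,T]$.
\end{remark}

\begin{cor}\label{law}
The law of the solution in $C([0,T],\cX_0)$ does not depend on the choice of
the filtered probability space and the white noise.
\end{cor}

\begin{proof}
Let $(e_j)$ be an orthonormal basis of $V$. The noise enters only through the
independent Brownian motions $W^j_t=\int_0^te_j\,dW_s$. Carrying out the
construction on their canonical space gives a solution $\Psi$ that is an
adapted functional of the coordinate paths. Stochastic integrals are $L^2$
limits of elementary ones, so $\Psi((W^j)_j)$ is a solution in $\cS$ on any
other space. By uniqueness, it is the solution there.
\end{proof}

\section{Measure-valued processes}\label{sec5}

Theorem~\ref{main} and Corollary~\ref{law} supply the well-posedness on which
the applications in \cite{X} rest. We check the hypotheses for the three
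coefficients involved. The identification of the solutions with
measure-valued processes is a separate matter, for which we refer to
\cite[Section 5]{X} and \cite[Sections 3 and 4]{WYZ}. Condition
\eqref{growth} is immediate in each case.

For the distribution function of SBM, $U=\RR$ carries Lebesgue measure and
$G(a,y,p)=1_{0\le a\le p}+1_{p\le a<0}$. The left side of \eqref{holder}
equals $|p-q|$.

For the distribution function of the Fleming--Viot process, $U=[0,1]$ carries
Lebesgue measure and $G(a,y,p)=1_{a\le\bar p}-\bar p$, where
$\bar p=(p\vee0)\wedge1$. The truncation has no effect on $[0,1]$-valued
solutions. The left side of \eqref{holder} equals
$|\bar p-\bar q|-|\bar p-\bar q|^2\le|p-q|$.

For the square-root equation driven by colored noise with a bounded covariance
$\sum_j\rho_j(x)\rho_j(y)$, studied by Mytnik, Perkins and Sturm \cite{MPS},
$U=\mathbb N$ carries counting measure and $G(j,y,p)=\rho_j(y)\sqrt{p\vee0}$.
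Then \eqref{holder} holds with $K=\sup_y\sum_j\rho_j(y)^2$.

\end{document}
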